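\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sign}{sign}

\title[Galois cohomology over intersections of real closed fields]
{Galois cohomology of reductive algebraic groups\\ over intersections of real closed fields}
\author{Claude}
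\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split or compact connected reductive group, and let $F$ be any formally real field. We prove that a $G$-torsor over $F$ is trivial over every real closure of $F$ if and only if it is trivial over a finite totally real extension of $F$. For an arbitrary real form $G$ we prove a local-global principle which also involves the real valuations. Both results come from a computation of the unramified part of $H^1(K,G)$, where $K$ is any intersection of real closed fields. No bound on the cohomological dimension is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\Q$; every connected reductive $\R$-group has such a model. Let $F$ be a real (that is, formally real) field. A class in $H^1(F,G)$ has a \emph{signature} in $H^1(\R,G)$ at each ordering of $F$. The finite set $H^1(\R,G)$ was computed by Borovoi \cite{Bo}. We ask what the signatures say about the class itself.

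For quadratic forms this is classical. By Pfister \cite{Pf}, a form with all signatures zero becomes hyperbolic over the Pythagorean closure of $F$. Br\"ocker \cite{Br} and Prestel \cite{Pr} found a companion principle for weak isotropy, in which the real henselizations appear beside the real closures. Lewis and Unger \cite{LU} extended Pfister's theorem to hermitian forms. These results hold over every real field.

For general reductive groups, the local-global principles that we know of put a restriction on the field. Scheiderer \cite{S1} treated fields of virtual cohomological dimension at most $1$. Bayer-Fluckiger and Parimala \cite{BP} and Chernousov \cite{Ch} treated various simply connected groups in virtual dimension at most $2$. The theorems of Moret-Bailly \cite{MB} and Pop \cite{Po} on totally real points concern finitely many orderings.

Here we allow all real fields and all types of groups, and we replace the Pythagorean closure by the maximal totally real extension $K=F^\tr$. The fields obtained in this way are the intersections of real closed fields. Their virtual cohomological dimension can be arbitrarily large. Theorem \ref{thm:main} gives a bijection
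\[
H^1(K,G)_\nr\ \overset{\sim}{\longrightarrow}\ C\big(M,\,H^1(\R,G)\big)
\]
from the set of classes unramified at the real valuations onto the set of locally constant functions on the space $M$ of real places of $K$. From it we deduce a principle of Br\"ocker--Prestel type for every $G$ (Theorem \ref{thm:val}), and a principle of Pfister type for split and for compact $G$ (Theorem \ref{thm:ord}). The statements for an arbitrary real field are in Corollary \ref{cor}.

The proof does not use the classification of reductive groups, and it has three steps. A toric argument extends an unramified torsor to the ring of bounded elements of $K$. The resulting topological bundle on $M$ is trivial, because $M$ has dimension at most one and has no nontrivial finite coverings. Finally, a continuous section yields a rational point by perturbation of a complete intersection all of whose points are real. The last step adapts the method of Moret-Bailly.

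\section{Preliminaries}

Let $F$ be a real field with algebraic closure $\overline F$. A finite extension of $F$ is \emph{totally real} if it is contained in every real closure of $F$ in $\overline F$. We write $F^\tr$ for the intersection of these real closures. We call a real field $K$ \emph{totally real closed} if $K=K^\tr$. It is equivalent to say that $K$ is an intersection of some of its real closures, or that $\Gal(\overline K/K)$ is topologically generated by involutions. In particular, $F^\tr$ is totally real closed. A valuation ring is \emph{real} if its residue field is real.

\emph{From now on, $K$ is a totally real closed field.}

\begin{lemma}[cf.\ \cite{MSV}]\label{lem:field}
\begin{enumerate}
\item[\rm(a)] An element of $K$ which is nonnegative at every ordering is a square.
\item[\rm(b)] A symmetric matrix over $K$ has an orthonormal basis of eigenvectors over $K$.
\item[\rm(c)] Every $g\in\GL_n(K)$ can be written as $k_1dk_2$ with $k_1,k_2\in\Or_n(K)$ and $d$ diagonal.
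\item[\rm(d)] The residue field $k$ of a real valuation ring $O$ of $K$ is totally real closed.
\end{enumerate}
\end{lemma}

\begin{proof}
The square roots in (a) and the eigenvalues in (b) lie in every real closure, hence in $K$. Eigenvectors can be normalized by (a). For (c), apply (b) and (a) to $g^{t}g$.

By (a), sums of squares in $k$ are squares. So the trace form of a totally real extension $k'/k$ has an orthonormal basis. In this basis a generator of $k'$ acts by a symmetric matrix. Lift it to a symmetric matrix over $O$. The eigenvalues of the lift lie in $K$ and are integral over $O$, so they lie in $O$. Thus $k'=k$, which gives (d).
\end{proof}

Let $H$ be the \emph{real holomorphy ring} of $K$; see \cite{Be}. It consists of those $a\in K$ for which there is an integer $m$ with $|a|\le m$ at all orderings. Its fraction field is $K$, and $\Or_n(K)\subset\GL_n(H)$.

If $a_1,\dots,a_r\in H$ are not all zero and $c^2=\sum a_i^2$, then $a_i/c\in H$ and $c=\sum(a_i/c)a_i$. Hence $(a_1,\dots,a_r)=(c)$. So $H$ and its localizations are B\'ezout domains, and their finitely generated projective modules are free. The same formula shows that $H_{\mathfrak p}$ is a real valuation ring for every prime $\mathfrak p$. Conversely, a real valuation ring is convex for some ordering, and so it contains $H$.

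Taking standard parts at an ordering $P$ gives a homomorphism $\xi_P\colon H\to\R$. Let $M\subset\R^H$ be the set of all $\xi_P$. It is compact Hausdorff, being a continuous image of the space of orderings. We view elements of $H$ as functions on $M$. By the Stone--Weierstrass theorem they are dense in $C(M,\R)$. An element of $H$ without zeros on $M$ is bounded away from $0$, so it is a unit. Therefore every continuous map $M\to\GL_n(\R)$ is a uniform limit of elements of $\GL_n(H)$.

\begin{lemma}\label{lem:dim}
The covering dimension of $M$ is at most $1$.
\end{lemma}

\begin{proof}
By Alexandroff's criterion (see \cite{En}), we must extend to $M$ a continuous map $f\colon Z\to S^1\subset\C$, where $Z\subset M$ is closed and nonempty. Choose $x,y\in H$ such that $z=x+iy$ satisfies $|z-f|<1$ on $Z$. Choose $r\in H$ with $r^2=x^2+y^2$. Then $x/r$ and $y/r$ lie in $H$ and define a map $w\colon M\to S^1$. On $Z$ we have $w=\pm z/|z|$, with a locally constant sign. So $w|_Z$ is homotopic to $f$, and $f$ extends by Borsuk's homotopy extension theorem.
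\end{proof}

It follows that a map from $M$ to a CW complex factors up to homotopy through a finite graph, the nerve of a suitable cover. Such a map can thus be deformed into the $1$-skeleton.

\begin{proposition}\label{prop:top}
Let $L$ be a Lie group with finitely many connected components. Every principal $L$-bundle on $M$, or on an open and closed subset of $M$, is trivial.
\end{proposition}

\begin{proof}
A bundle on an open and closed subset extends to $M$, so we consider only $M$.

\emph{Step 1: double coverings.} We show that real line bundles on $M$ are trivial. Such a bundle is the image of a continuous family $p(\xi)$ of orthogonal projectors of rank one. Choose a symmetric matrix $S$ over $H$ with $\|\xi(S)-p(\xi)\|<1/3$ for all $\xi$. By Lemma \ref{lem:field}(b) it has orthonormal eigenvectors $x_j$ with coordinates in $H$ and eigenvalues $\lambda_j\in H$. The open sets $\{\lambda_j>2/3\}$ form a partition of $M$. On the $j$-th of them, $p(\xi)\xi(x_j)$ is a section without zeros.

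\emph{Step 2: an auxiliary covering.} Let $n\ge2$, and let $B\subset\R^{n-1}$ be the open set of points $t$ with at most one zero coordinate. Put
\[
\Phi=\prod_j t_j,\qquad \Phi_i=\prod_{j\ne i}t_j,\qquad a_j=\sum_{i<j}t_i^2 .
\]
Let $S(t)$ be the symmetric tridiagonal matrix with diagonal $a_1,\dots,a_n$ and with all entries next to the diagonal equal to $\Phi$. Let $x$ be an eigenvector, and set $x_0=x_{n+1}=0$. Eliminate the eigenvalue from rows $i$ and $i+1$, and divide by $t_i$. For $t_i\neq0$ this gives
\begin{equation}\label{eq:eig}
\Phi_i\,\big(x_{i+1}^2-x_i^2+x_{i-1}x_{i+1}-x_ix_{i+2}\big)=t_i\,x_ix_{i+1}.
\end{equation}
Let $\widetilde B\subset B\times\PP^{n-1}(\R)$ be the closed set of pairs $(t,[x])$ such that $x$ is an eigenvector of $S(t)$ satisfying \eqref{eq:eig} for all $i$.

If $\Phi\ne0$, then $S(t)$ has simple eigenvalues, and the fibre over $t$ consists of its $n$ eigenlines. If $t_i=0$, then $S(t)$ is diagonal, and the fibre consists of the lines spanned by $e_i\pm e_{i+1}$ and by the $e_j$ with $j\ne i,i+1$. Thus each fibre consists of $n$ mutually orthogonal lines. Since $\widetilde B$ is closed, it is an $n$-sheeted covering of $B$.

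Let $Q\subset B$ be the union of the edges of the cube $[-1,1]^{n-1}$. Number the sheets over each vertex by increasing eigenvalue. Along an edge in the $i$-th direction, eigenvalues meet only at $t_i=0$, where $a_i=a_{i+1}$. On the two branches through $e_i\pm e_{i+1}$ the eigenvalues are $a_i+\Phi\cdot(\pm1+o(1))$, and $\Phi$ changes sign. So the transport along this edge is the transposition $s_i=(i,i+1)$.

We claim that $\varphi^*\widetilde B$ is trivial for every continuous $\varphi\colon M\to B$. After a small homotopy, the coordinates of $\varphi$ are nonzero elements of $H$. The matrix $S(\varphi)$ has $n$ orthonormal eigenvectors in $H^n$. They satisfy \eqref{eq:eig} with $t=\varphi$, because we may divide by $\varphi_i$ in the field $K$. Their values on $M$ give $n$ disjoint sections of $\varphi^*\widetilde B$.

\emph{Step 3: finite coverings.} Choose a classifying space of the symmetric group $S_n$ whose $1$-skeleton $N$ is a bouquet of circles representing $s_1,\dots,s_{n-1}$. By Lemma \ref{lem:dim}, an $n$-sheeted covering of $M$ is pulled back from the covering of $N$ with this monodromy.

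Let $N'\to N$ be the Galois covering with group $H_1(N,\Z/2)$. By Step 1 the map $M\to N$ lifts to $N'$. The graph $N'$ is obtained from $Q$ by doubling each edge, and both copies of an edge in the $i$-th direction have transport $s_i$. Hence our covering is pulled back from $\widetilde B$ along $M\to N'\to Q$. By Step 2 it is trivial.

\emph{Step 4.} By Step 3 the structure group of an $L$-bundle reduces to the identity component $L^0$. The classifying space of $L^0$ is simply connected, so the classifying map is null-homotopic by Lemma \ref{lem:dim}.
\end{proof}

We also need two facts over $\R$. For curves, the first is due in substance to Moret-Bailly \cite{MB} and Scheiderer \cite{S2}.

\begin{lemma}\label{lem:ci}
Let $Y\subset\PP^N_\R$ be a smooth, geometrically connected, closed subvariety of dimension $d\ge1$. Let $\Omega\subset Y(\R)$ be nonempty and open. For every sufficiently divisible $r$ there are real linear forms $f_1,\dots,f_{d-1}$ and a real form $f_d$ of degree $r$ such that the scheme $Y\cap\{f_1=\dots=f_d=0\}$ is finite, reduced and nonempty, and all its complex points lie in $\Omega$.
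\end{lemma}

\begin{proof}
By Bertini's theorem we can choose $f_1,\dots,f_{d-1}$ cutting out a smooth geometrically connected curve $C$ which meets $\Omega$. Let $g$ be its genus. Let $J$ be the identity component of the group of real points of its Jacobian; it is a compact torus of dimension $g$.

Take disjoint open arcs $A,A'\subset\Omega$ on one component of $C(\R)$, and a point $p\in A$. For a tuple $x$ of points of this component put $\alpha(x)=\sum[x_j-p]\in J$. The arcs are Zariski dense in $C$, so $\alpha$ is a local diffeomorphism somewhere on $A^g$ and somewhere on $(A')^g$. Since $J$ is compact and connected, $\alpha(A^s)=J$ for all large $s$. Moreover, some nonempty open set $J'\subset J$ consists of classes $\alpha(y)$, where $y\in(A')^g$ has distinct entries.

Put $m=r\deg C$. For sufficiently divisible $r$, the class $\delta$ of $\mathcal O_C(r)(-mp)$ lies in $J$, we have $\alpha(A^{m-g})=J$, and all sections of $\mathcal O_C(r)$ come from forms. The set of $x\in A^{m-g}$ with $\delta-\alpha(x)\in J'$ is open and nonempty, so it contains a tuple with distinct entries. Write $\delta=\alpha(x)+\alpha(y)$ with $y$ as above. The reduced divisor $\sum x_j+\sum y_j$ is cut out on $C$ by a form $f_d$.
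\end{proof}

\begin{lemma}\label{lem:flat}
Let $G$ be a split connected reductive group over a real closed field $R$. Let $A\subset G(R(i))$ be a finite abelian subgroup all of whose elements are coboundaries, that is, of the form $x^{-1}\bar x$. Then $A$ is contained in a split maximal torus of $G$.
\end{lemma}

\begin{proof}
By Tarski's principle we may take $R=\R$. First consider one element $a=x^{-1}\bar x$ of $A$; this case is classical, cf.\ \cite{Ri}. Since $\bar a=a^{-1}$, the element $a$ and complex conjugation generate a finite group. So $a$ lies in a maximal compact subgroup $U\subset G(\C)$ which is stable under complex conjugation. Let $x=pu$ be the polar decomposition, with $u\in U$. From $\bar p\,\bar u=p\cdot ua$ we get $a=u^{-1}\bar u$.

As $G$ is split, the Cartan decomposition of the compact symmetric pair $(U,U\cap G(\R))$ gives $u=k_1tk_2$. Here $k_1,k_2\in G(\R)$, and $t\in U$ lies in a split maximal torus; see \cite[Chapter V, \S6]{He}. Then $\bar t=t^{-1}$, and $a=k_2^{-1}t^{-2}k_2$ lies in a split maximal torus.

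Now we use induction on $\dim G$. If $A$ is central, there is nothing to prove. Otherwise take a noncentral $a\in A$ and a split maximal torus $T$ containing it. The connected centralizer $Z$ of $a$ is a split reductive $\R$-subgroup of smaller dimension, and it contains $T$. It is enough to show that each $b\in A$ is a coboundary in $Z(\C)$.

Write $b=y^{-1}\bar y$. Conjugation by $y$ identifies the twisted group ${}_bG$ with $G$. It takes $a$ to $y(ab)\bar y^{-1}$, which is a coboundary because $ab\in A$. By the first part, $a$ lies in a split maximal torus $T'$ of ${}_bG$. Both $T$ and $T'$ lie in $Z_\C$, so $T'=z^{-1}Tz$ with $z\in Z(\C)$. Twisting by the cocycle $b'=zb\bar z^{-1}$ therefore preserves $T$ and leaves it split. So $b'$ centralizes $T$, and $b'\in T(\C)$. By Hilbert's Theorem 90, $b'=s^{-1}\bar s$ with $s\in T(\C)$. Hence $b=(sz)^{-1}\overline{sz}$.
\end{proof}

\section{Main results}

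Let $G\neq1$ be a connected reductive $\Q$-group. Embed it as a proper closed subgroup in $\GL_n$. The variety $X=\GL_n/G$ is affine, so we can identify it with a closed orbit $\GL_n\cdot v_0$ in a representation $V$. If $R$ is a field of characteristic $0$, a real valuation ring of $K$, or the ring $H$, then
\[
H^1(R,G)=\GL_n(R)\backslash X(R).
\]
We call a class in $H^1(K,G)$ \emph{unramified} if it comes from $H^1(O,G)$ for every real valuation ring $O$ of $K$. These classes form the set $H^1(K,G)_\nr$.

\begin{lemma}\label{lem:toric}
Let $a,b\in H$ be nonzero, and put $R=H[1/b]$. Let $v\in V(R)$ and $g\in\GL_n(K)$ satisfy $gv\in V(R[1/a])$. Then there is $g'\in\GL_n(R[1/a])\cdot g$ with $g'v\in V(R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:field}(c) we may assume that $g$ lies in the diagonal torus $D$. Let $v_j\in R$ be the coordinates of $v$ in a basis of weight vectors, with weights $\chi_j$. Fix $N$ such that $a^N\chi_j(g)v_j\in R$ for all $j$.

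Choose a smooth projective toric variety for $D$ such that no $\chi_j$ changes sign on any cone of its fan. Let $u_i$ be the primitive cocharacters on the rays of the fan. Since $R$ is a B\'ezout domain, $g$ extends to an $R$-point of this variety. The boundary divisors pull back to nonzero principal ideals $(m_i)$. Let $w$ be the valuation attached to any prime of $R$. Then the $u_i$ with $w(m_i)>0$ lie in one cone, and
\[
w(\chi(g))=\sum_i\langle\chi,u_i\rangle\,w(m_i)
\]
for every character $\chi$.

Let $e_i$ generate the ideal $(m_i,a^N)$, and put $g'=g\prod_iu_i(e_i)^{-1}$. Each $e_i$ is a unit of $R[1/a]$. It remains to check that $w(\chi(g')v_j)\ge0$ for $\chi=\chi_j$. We have $w(e_i)=\min(w(m_i),Nw(a))$ and
\[
w(\chi(g'))=\sum_{w(m_i)>0}\langle\chi,u_i\rangle\,\big(w(m_i)-w(e_i)\big).
\]
If no term of this sum is negative, we are done, since $v_j\in R$. Suppose that the $l$-th term is negative. Then $\langle\chi,u_l\rangle\le-1$ and $w(e_l)=Nw(a)$. By the choice of the fan, $\langle\chi,u_i\rangle\le0$ for all $i$ in the sum. Hence $w(\chi(g'))\ge w(\chi(g))+Nw(a)$, and we conclude by the choice of $N$.
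\end{proof}

\begin{proposition}\label{prop:int}
The set $H^1(K,G)_\nr$ is the image of $H^1(H,G)$.
\end{proposition}

\begin{proof}
The image is unramified, because real valuation rings contain $H$. Conversely, let $v\in X(K)$ represent an unramified class. Let $\mathfrak a\subset H$ consist of $0$ and of those $a\neq0$ for which $g_av\in V(H[1/a])$ for some $g_a\in\GL_n(K)$. This set is stable under multiplication by $H$. By hypothesis it lies in no maximal ideal.

Let $a,b\in\mathfrak a$ be nonzero, with $(a,b)=(c)$. Apply Lemma \ref{lem:toric} to the vector $g_bv$ and the matrix $g_ag_b^{-1}$. It allows us to change $g_b$ so that $g_bg_a^{-1}\in\GL_n(H[1/ab])$. This matrix defines a vector bundle on
\[
\Spec H[1/c]=\Spec H[1/a]\cup\Spec H[1/b],
\]
and that bundle is free. So $h_ag_a=h_bg_b$ for some $h_a\in\GL_n(H[1/a])$ and $h_b\in\GL_n(H[1/b])$. This common value takes $v$ into $V(H[1/c])$, whence $c\in\mathfrak a$.

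Thus $\mathfrak a$ is an ideal, and $1\in\mathfrak a$. As $X$ is closed in $V$, we get $g_1v\in X(H)$.
\end{proof}

The next proposition turns continuous families of real points into rational points. For an $H$-scheme $\cY$ and $\xi\in M$, we write $\cY_\xi$ for the base change along $\xi\colon H\to\R$.

\begin{proposition}\label{prop:point}
Let $\cY\subset\PP^N_H$ be closed and smooth over $H$, of relative dimension $d\ge1$. Suppose given:
\begin{itemize}
\item a finite partition of $M$ into open sets $M_c$;
\item geometrically connected varieties $Y_c\subset\PP^N_\R$, with nonempty open sets $\Omega_c\subset Y_c(\R)$;
\item a continuous map $h\colon M\to\GL_{N+1}(\R)$ with $\cY_\xi=h(\xi)Y_c$ for $\xi\in M_c$.
\end{itemize}
Then there is $y\in\cY(H)$ such that $\xi(y)\in h(\xi)\Omega_c$ for all $c$ and all $\xi\in M_c$.
\end{proposition}

\begin{proof}
For each nonempty $M_c$ choose forms $f_{c,1},\dots,f_{c,d}$ by Lemma \ref{lem:ci}, with the same $r$ for all $c$. The conclusion of that lemma is stable under small real perturbations of the forms. Indeed, each transversal real intersection point moves to a unique nearby point, which is real. No other points appear, since $Y_c(\C)$ is compact.

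After a change of coordinates by an element of $\GL_{N+1}(H)$, the map $h$ is as close to $1$ as we like. Choose forms $f_j$ over $H$ which are uniformly close to $f_{c,j}$ on each $M_c$, and put
\[
Z=\cY\cap\{f_1=\dots=f_d=0\}.
\]
For $\xi\in M_c$, the scheme $Z_\xi$ is finite, reduced and nonempty, and all its complex points lie in $h(\xi)\Omega_c$.

Let $R$ be a real closure of $K$, with ordering $P$, and let $O$ be the convex hull of $\Q$ in $R$. Then $O$ is a henselian valuation ring containing $H$. Its residue field is a real closed subfield of $\R$, and the residue map restricts to $\xi_P$ on $H$. So the special fibre of $Z_O$ is a nonempty finite set of reduced rational points. By the Jacobian criterion, $Z_O$ is \'etale over $O$ at these points. Since $Z_O$ is proper over $O$, it is \'etale everywhere, and hence finite. By Hensel's lemma it is a disjoint union of copies of $\Spec O$.

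Thus $Z(\overline K)$ is nonempty, and its points are rational over every real closure of $K$. They are therefore rational over $K$. Take one of them, and scale its coordinates so that their squares sum to $1$. This gives the required $y\in Z(H)$.
\end{proof}

The following observation is used twice below. If $\cY^0\subset\cY$ is a quasi-compact open subscheme and $\xi(y)\in\cY^0$ for all $\xi\in M$, then $y\in\cY^0(H)$. Indeed, the complement pulls back to the zero set of a finitely generated ideal $(a)$, and $a$ has no zeros on $M$.

We now define the signature. For a real closed field $R$, Tarski's principle identifies $H^1(R,G)$ with $H^1(\R,G)$. The orbits of $\GL_n(R)$ on $X(R)$ are finitely many open and closed semialgebraic sets, defined over the real algebraic numbers. The signature of a class at an ordering $P$ is its image in $H^1(K_P,G)=H^1(\R,G)$, where $K_P$ is the real closure.

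For $v\in X(H)$, this signature is the orbit of $\xi_P(v)\in X(\R)$, because the orbits are closed. By Proposition \ref{prop:int}, the signature of an unramified class is thus a locally constant function on $M$.

\begin{theorem}\label{thm:main}
Let $K$ be a totally real closed field and $G$ a connected reductive $\Q$-group. Then the map
\[
\sign\colon H^1(K,G)_\nr\longrightarrow C\big(M,\,H^1(\R,G)\big)
\]
is bijective.
\end{theorem}

\begin{proof}
A locally constant function is a partition of $M$ into open sets $M_c$, indexed by $c\in H^1(\R,G)$. Fix such a partition.

We first construct a class with this signature. Let $Y$ be a smooth projective compactification of $X$ over $\Q$. Apply Proposition \ref{prop:point} with $\cY=Y_H$, $Y_c=Y_\R$ and $h=1$, taking for $\Omega_c$ the orbit in $X(\R)$ which corresponds to $c$. We obtain a point of $X(H)$ with the given signature.

Now let $v,v'\in X(H)$ both have this signature. Choose a smooth projective $(G\times G)$-equivariant compactification of $G$, embedded equivariantly in $\PP(W)$ for a representation $W$. It defines a $(\GL_n\times\GL_n)$-equivariant smooth projective family over $X\times X$, contained in the projective bundle of the equivariant vector bundle associated with $W$. The open subset $G$ corresponds to the family whose fibre over $(x,x')$ is $\{g\in\GL_n\mid gx=x'\}$.

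Pull these families back along $(v,v')$. The vector bundle becomes free, so we get
\[
\cY^0\subset\cY\subset\PP^N_H,\qquad \cY^0=\{g\in\GL_n\mid gv=v'\}.
\]
Choose $v_c\in X(\R)$ in the orbit $c$. Let $Y_c\subset\PP^N_\R$ be the fibre of the projective family over $(v_c,v_c)$. Let $\Omega_c\subset Y_c(\R)$ be the stabilizer of $v_c$ in $\GL_n(\R)$. It is a nonempty open subset, and a Lie group with finitely many components.

The orbit map $\GL_n(\R)\to\GL_n(\R)v_c$ is a principal $\Omega_c$-bundle. By Proposition \ref{prop:top} there are continuous maps $\gamma,\gamma'\colon M_c\to\GL_n(\R)$ with
\[
\gamma(\xi)v_c=\xi(v),\qquad\gamma'(\xi)v_c=\xi(v').
\]
The action of $(\gamma(\xi),\gamma'(\xi))$ on the vector bundle gives a linear isomorphism $h(\xi)$, continuous in $\xi$, which carries $Y_c$ onto $\cY_\xi$ and $\Omega_c$ onto $\cY^0_\xi(\R)$. Proposition \ref{prop:point} yields a point of $\cY^0(H)$. Hence $v$ and $v'$ define the same class.
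\end{proof}

\begin{remark}
Let $T$ be a fundamental torus of $G_\R$. Borovoi's theorem \cite{Bo} states that $H^1(\R,G)=H^1(\R,T)/W_0$, where $W_0$ is the Weyl group of the maximal compact subtorus of $T$, with its twisted action. Theorem \ref{thm:main} can therefore be written as
\[
H^1(K,G)_\nr=C\big(M,H^1(\R,T)\big)\big/\,C(M,W_0).
\]
\end{remark}

\begin{theorem}\label{thm:val}
With $K$ and $G$ as above, suppose that $\eta\in H^1(K,G)$ is trivial over every real closure of $K$ and over the henselization of $K$ at every nontrivial real valuation. Then $\eta$ is trivial.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} it suffices to show that $\eta$ is unramified. Let $v\in X(K)$ represent $\eta$, and let $O\ne K$ be a real valuation ring. Every ring $O_1$ with $O\subset O_1\subsetneq K$ is a nontrivial real valuation ring, and its maximal ideal $\mathfrak m_1$ lies in $O$. So it is enough to find such an $O_1$ and $g\in\GL_n(K)$ with $gv\equiv v_0\pmod{\mathfrak m_1}$.

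If some $O_1$ has rank one, then $K$ is dense in the corresponding henselization. There $v$ lies in the orbit of $v_0$, and we get $g$ by approximation.

Otherwise the nonzero primes of $O$ have zero intersection, so $v\in X(O_1)$ for some $O_1$. By Guo \cite{Gu}, a generically trivial torsor under a reductive group over a valuation ring is trivial. Apply this to the henselization of $O_1$. We see that the reduction of $v$ lies in the orbit of $v_0$ over the residue field, and we get $g$ by lifting to $\GL_n(O_1)$.
\end{proof}

For the two extreme real forms, the valuations are not needed.

\begin{theorem}\label{thm:ord}
Let $K$ be a totally real closed field.
\begin{enumerate}
\item[\rm(a)] Any connected reductive $K$-group which splits over every real closure of $K$ is split.
\item[\rm(b)] Let $G$ be a connected reductive $\Q$-group which is split, or for which $G(\R)$ is compact. Then the map
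\[
H^1(K,G)\to\prod_PH^1(K_P,G)
\]
has trivial kernel.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The compact case of {\rm(b)}.} The group $G\subset\GL_n$ preserves a positive definite form $q$ over $\Q$. This gives an equivariant map $v\mapsto q_v$ from $X$ to the space of quadratic forms, with $q_{v_0}=q$. Let $v\in X(K)$ represent a class in the kernel. Then $q_v$ is positive definite at every ordering, so by Lemma \ref{lem:field}(a) we may assume that $q_v=q$. For each $P$ we have $v=g_Pv_0$ with $g_P\in\GL_n(K_P)$, and $g_P$ preserves $q$. The entries of $g_P$ are bounded by a constant which depends only on $q$. So $v\in X(H)$, and Theorem \ref{thm:main} applies.

\emph{Reductions in the split case.} A torsor under a split group is trivial if and only if the twisted group has a Borel subgroup, that is, is split. So (a) implies the rest of (b). For a group as in (a), all involutions of $\Gal(\overline K/K)$ act trivially on the based root datum, and so the group is an inner form of a split group. Thus, for a given field, (a) is equivalent to (b) for all split adjoint groups. Let $G$ be split and adjoint, and let $\eta$ lie in the kernel.

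The class $\eta$ is defined over a finitely generated subfield $F\subset K$. The orderings of $F$ at which it is nontrivial form a closed set, and none of them extends to $K$. By compactness, this set becomes empty after we enlarge $F$ to a bigger finitely generated subfield. As $F^\tr\subset K$, we may assume that $K$ has finite transcendence degree over $\Q$. We use induction on this degree.

By Theorem \ref{thm:val}, it suffices to show that $\eta$ is trivial over the henselization $K^h$ at any nontrivial real valuation. In degree $0$ there are no such valuations. In general the residue field $k$ has smaller transcendence degree, and it is totally real closed by Lemma \ref{lem:field}(d). So (a) holds over $k$.

\emph{The henselian step.} We describe $\eta$ as a loop torsor, in the manner of \cite{GP}. Choose a field of representatives $k\subset K^h$. Then $\Gal(\overline{K}/K^h)=I\rtimes\Delta$, where the inertia group $I$ is abelian and fixes $\overline k$, and $\Delta\simeq\Gal(\overline k/k)$ acts on $I$ by the cyclotomic character; see \cite{Ef}. By Chernousov, Gille and Reichstein \cite{CGR}, there is a finite $\Q$-subgroup of $G$ to which all $G$-torsors over fields of characteristic $0$ reduce. So $\eta$ is given over $K^h$ by a cocycle $z$ with values in $G(\overline\Q)$.

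The restriction of $z$ to $I$ is a homomorphism onto a finite abelian group $A$. The restriction to $\Delta$ defines a twisted form $G_1$ of $G$ over $k$. The cocycle relation gives
\[
z_\delta\,\delta(z_\tau)\,z_\delta^{-1}=z_{\delta\tau\delta^{-1}}\qquad(\tau\in I,\ \delta\in\Delta),
\]
so $A$ is a $k$-subgroup of $G_1$. Let $Z$ be its connected centralizer in $G_1$. It is a reductive $k$-group.

Let $\sigma\in\Delta$ be an involution, and let $R=\overline k^{\,\sigma}$. Since $\sigma$ inverts $I$, each $\tau\sigma$ with $\tau\in I$ is an involution. Its fixed field is a real closure of $K$ containing $R$, and $\eta$ is trivial there. By Tarski's principle, $z_{\tau\sigma}=z_\tau z_\sigma$ is a coboundary in $G(R(i))$. In particular $z_\sigma=x^{-1}\sigma(x)$, and conjugation by $x$ identifies $G_{1,R}$ with $G_R$. The elements
\[
xz_\tau x^{-1}=x\,z_{\tau\sigma}\,\sigma(x)^{-1}
\]
of $xAx^{-1}$ are all coboundaries. By Lemma \ref{lem:flat}, $Z_R$ contains a split maximal torus of $G_{1,R}$.

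This holds for every real closure $R$ of $k$, so $Z$ is split by (a) over $k$. Thus $G_1$ has a split maximal torus $T_1$ which commutes with $A$. The twisted action of $I$ on $T_1$ is then the ordinary one, and $T_1\times_kK^h$ is a split maximal torus of ${}_zG$. Hence $\eta$ is trivial over $K^h$.
\end{proof}

\begin{corollary}\label{cor}
Let $F$ be any real field, $G$ a connected reductive $\Q$-group, and $E$ a $G$-torsor over $F$.
\begin{enumerate}
\item[\rm(a)] If $E$ is trivial over all real closures of $F$ and over the henselizations at all nontrivial real valuations, then $E$ has a point in a finite totally real extension of $F$.
\item[\rm(b)] If $G$ is split or $G(\R)$ is compact, then $E$ has a point in a finite totally real extension of $F$ if and only if it has a point in every real closure of $F$.
\item[\rm(c)] A connected reductive $F$-group splits over a finite totally real extension of $F$ if and only if it splits over every real closure of $F$.
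\end{enumerate}
\end{corollary}

\begin{proof}
Put $K=F^\tr$. A real closure of $K$ is a real closure of $F$. A nontrivial real valuation of $K$ restricts to one of $F$, and its henselization contains that of $F$. Now apply Theorems \ref{thm:val} and \ref{thm:ord}.
\end{proof}

\begin{remark}
Theorems \ref{thm:val} and \ref{thm:ord}(b) concern the kernel. We do not classify the ramified classes in $H^1(K,G)$, and we do not prove a local-global principle for torsors under an arbitrary $K$-group.
\end{remark}

\section{Examples}

The first three examples illustrate the theorems. The last two show that hypotheses cannot be dropped.

\begin{example}
Let $G=\PGL_n$. By Corollary \ref{cor}(b), a central simple algebra over a real field which splits over all real closures has a totally real splitting field. This applies to every algebra of odd degree.
\end{example}

\begin{example}
Let $\mathfrak g$ be a Lie algebra of type $E_8$ over a real field $F$. At each ordering its Killing form has signature $8$, $-24$ or $-248$. By Corollary \ref{cor}(c), $\mathfrak g$ splits over a totally real extension if and only if this signature is always $8$. If it is always $-248$, then by Corollary \ref{cor}(b), $\mathfrak g$ becomes isomorphic to the standard compact form over some totally real extension $F'$. In that case it splits over $F'(i)$.

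One may take $F=\R(t_1,\dots,t_d)$. The field $\R(\!(t_1)\!)\cdots(\!(t_d)\!)$ is totally real closed, since its Galois group $\widehat\Z^d\rtimes\{\pm1\}$ is generated by involutions. So it contains $K=F^\tr$, and the symbol $(t_1,\dots,t_d)$ is nonzero over $K(i)$. Thus $K$ has virtual cohomological dimension $d$, and for $d\ge3$ the results of \cite{S1}, \cite{BP} and \cite{Ch} do not apply to it.
\end{example}

\begin{example}
Let $S$ be a smooth irreducible affine $\R$-variety with $S(\R)$ compact and nonempty. Put $K=\R(S)^\tr$. Then $\R[S]\subset H$, so $G$-torsors over $S$ give unramified classes. The signature at $\xi\in M$ is the class of the fibre over the real point $\xi|_{\R[S]}$. By Theorem \ref{thm:main}, two torsors whose fibres are isomorphic at every real point become isomorphic over a finite totally real extension of $\R(S)$. In particular, no topological invariant of the bundles on $S(\R)$ gives an obstruction.
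\end{example}

\begin{example}
Let $G=\mathrm R_{\Q(i)/\Q}\PGL_2$ and $K=\R(\!(x)\!)(\!(y)\!)$. Then $H^1(\R,G)=1$, while the quaternion algebra $(x,y)$ over $K(i)$ gives a nontrivial class in $H^1(K,G)$. So for general $G$ the valuations cannot be omitted from Theorem \ref{thm:val}.
\end{example}

\begin{example}
Let $G=\mu_3$ and $K=\Q^\tr$. This field has no nontrivial real valuations. The torsor $x^3=2$ has a point in every real closure, but not in $K$. So the connectedness of $G$ is necessary in Theorems \ref{thm:main} and \ref{thm:val}.
\end{example}

\end{document}
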